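\documentclass[a4paper]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,stmaryrd}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\D}{\mathcal D}
\newcommand{\AS}{\mathsf P_{=1}}
\newcommand{\PP}{\mathsf P_{>0}}
\newcommand{\X}{\mathsf X}
\newcommand{\F}{\mathsf F}
\newcommand{\G}{\mathsf G}
\newcommand{\pre}{\mathsf{pre}}
\newcommand{\Lim}{\mathsf{Lim}}
\newcommand{\Pos}{\mathsf{Pos}}
\newcommand{\Stop}{\mathsf{Stop}}
\newcommand{\Goal}{\mathsf{Goal}}
\newcommand{\back}{\mathsf{back}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Satisfiability Checking for Arithmetic $\mu$-Calculi\\ with Probabilistic Path Quantifiers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Arithmetic $\mu$-calculi constrain the next step of a probabilistic or weighted system by linear or polynomial inequalities, and their satisfiability problem is in \textsc{ExpTime}. They cannot measure sets of infinite paths. The standard logic that can, PCTL, is undecidable. We prove that the coalgebraic $\mu$-calculus stays decidable when it is extended with the quantifiers `almost surely' and `with positive probability', applied to LTL formulas and nested freely with fixpoints and arithmetic modalities. The result is generic in the system type. It reduces satisfiability to a \emph{limit one-step problem}, which asks whether the constraints on one transition allow one event to be made negligible compared with another. We obtain \textsc{ExpTime} for the operators of qualitative PCTL and \textsc{2ExpTime} for those of qualitative PCTL$^*$. These bounds hold over Markov chains with polynomial inequalities and over random walks with Presburger constraints. Over Markov chains we further add quantitative bounds on long-run frequencies, nested to any depth. The complexity is then unchanged for linear inequalities, and is at most \textsc{ExpSpace}, respectively \textsc{2ExpSpace}, for polynomial ones.
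\end{abstract}

\section{Introduction}

Temporal logics for probabilistic systems come in two families. The first extends the modal $\mu$-calculus by modalities that constrain a single transition. These may be probability thresholds~\cite{CKP,Liu}, polynomial inequalities between probabilities, or Presburger constraints on numbers of successors. All are instances of the coalgebraic $\mu$-calculus~\cite{CKP,FLV}. Hausmann and Schr\"oder~\cite{HS19,HS24} showed that such a logic is in \textsc{ExpTime} whenever its \emph{one-step satisfiability problem}, which concerns one transition only, is solvable in exponential time. The second family, comprising PCTL, PCTL$^*$ and their extensions by long-run averages~\cite{dA}, measures sets of infinite paths. It provides the typical probabilistic specifications: every request is almost surely granted, or the server is almost surely up $99\%$ of the time.

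Satisfiability is much harder in the second family. Chodil and Ku\v cera recently proved it undecidable for PCTL, over finite and over arbitrary Markov chains~\cite{CK24,CK25}. The main positive results concern \emph{qualitative} logics, in which probabilities are compared only with $0$ and $1$. They go back to Lehmann and Shelah~\cite{LS} and Hart and Sharir~\cite{HaSh}. Qualitative PCTL is \textsc{ExpTime}-complete~\cite{BFKK}, and Fournier and Gimbert~\cite{FG} proved decidability for CTL$^*$ with qualitative probabilistic quantifiers. These logics have neither fixpoint operators nor arithmetic.

Combining the two families is not a matter of running both procedures side by side. Let $g$ and $b$ be mutually exclusive atoms, and require that
\begin{equation}\label{eq:ex}
\text{in every step }\Pr(b)\ge \Pr(g)^2,\qquad\text{and}\qquad \PP(\G\neg b\wedge\G\F g).
\end{equation}
The second condition says that with positive probability $b$ never occurs and $g$ occurs infinitely often. We get a model by giving $g$ probability $1/(k+1)$ and $b$ probability $1/(k+1)^2$ in step $k\ge1$. If the inequality is replaced by $\Pr(b)\ge\Pr(g)/1000$, there is no model. Yet both inequalities allow exactly the same supports. So satisfiability depends on the \emph{rates} at which probabilities can vanish. Moreover, \eqref{eq:ex} has no finite model, whereas every coalgebraic $\mu$-calculus has the finite model property.

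We show that the combination is nevertheless decidable, and that a comparison of two rates is all one needs to know about the arithmetic. We add to the coalgebraic $\mu$-calculus the quantifiers $\AS$ and $\PP$ over LTL formulas, whose arguments may contain free fixpoint variables. Our results are as follows.
\begin{itemize}
\item For every system type that determines transition probabilities, satisfiability reduces to a \emph{limit one-step problem}. If that problem is solvable in exponential time, then the logic is in \textsc{2ExpTime}, and in \textsc{ExpTime} for path formulas of bounded size, such as those of PCTL (Theorem~\ref{thm:main}).
\item Under a mild assumption, the logic is decidable \emph{only if} the limit one-step problem is (Proposition~\ref{prop:converse}).
\item The exponential-time hypothesis holds for polynomial inequalities and for Presburger modalities (Corollary~\ref{cor:examples}).
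\item Over Markov chains, path formulas may in addition contain arbitrary rational bounds on long-run frequencies (Theorem~\ref{thm:freq}).
\end{itemize}
To our knowledge, these are the first decidability results for satisfiability with path probabilities and non-linear next-step constraints together. The same holds for nested bounds on long-run frequencies.

The proof rests on a normal form. Every tree model can be marked with one fresh atom so that all path quantifiers become ordinary fixpoint formulas, subject to one probabilistic condition on the mark. We decide that condition by a parity game whose moves are finite trees. The tracking automata follow~\cite{FLV,HS19}. The game is related to the jumping game of Boja\'nczyk, Gimbert and Kelmendi~\cite{BGK}, who work with fixed probabilities; see also~\cite{BGR} on mixing sure and probabilistic objectives in finite MDPs. One of our fixpoints adapts the characterization of limit-sure reachability in concurrent games by de Alfaro, Henzinger and Kupferman~\cite{dAHK}. For frequencies we use stationary flows, as is done for finite MDPs in~\cite{BBCFK,FKK}.

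Section~\ref{sec:logic} defines the logic, and Section~\ref{sec:tracking} establishes the normal form. Section~\ref{sec:alg} gives the algorithm and its complexity, and Section~\ref{sec:correct} proves it correct. Section~\ref{sec:freq} adds frequencies.

\section{The Coalgebraic $\mu$-Calculus with Path Quantifiers}\label{sec:logic}

Let $\D$ be the functor of real-valued probability distributions with countable support. We fix a set functor $T$ and a natural transformation $\pi\colon T\to\D$. For $t\in TC$ and $A\subseteq C$ we write $t(A)$ for the probability of $A$ under $\pi(t)$.

We also fix a set $\Lambda$ of modalities. An $m$-ary $\heartsuit\in\Lambda$ is interpreted by a \emph{monotone predicate lifting}. This is a family of monotone maps $\sem\heartsuit_C\colon\mathcal P(C)^m\to\mathcal P(TC)$ that is \emph{natural}: for $f\colon C\to C'$,
\[
Tf(t)\in\sem\heartsuit_{C'}(A_1,\dots,A_m)\iff t\in\sem\heartsuit_C(f^{-1}[A_1],\dots,f^{-1}[A_m]).
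\]
We assume that $\Lambda$ contains $\Diamond$ and $\Box$, meaning $t(A)>0$ and $t(A)=1$.

\begin{definition}[Syntax and semantics]
A \emph{path formula} $\varphi$ is built from $\top$, $\bot$ and placeholders $a_1,\dots,a_m$ using $\wedge$, $\vee$ and the LTL operators $\X$, $\mathsf U$, $\mathsf R$; the operators $\F$ and $\G$ are derived as usual. \emph{Formulas} are given by
\begin{align*}
\psi::={}&\bot\mid\top\mid p\mid\neg p\mid\psi\wedge\psi\mid\psi\vee\psi\mid Y\mid\mu Y.\psi\mid\nu Y.\psi\\
&\mid\heartsuit(\psi_1,\dots,\psi_m)\mid\AS\varphi(\psi_1,\dots,\psi_m)\mid\PP\varphi(\psi_1,\dots,\psi_m),
\end{align*}
where $p$ is an atom and $Y$ a fixpoint variable. Guardedness is not required.

A \emph{model} is a coalgebra $\xi\colon C\to TC$ with a valuation of the atoms. A \emph{path} from $x_0$ is a sequence $x_0x_1\dots$ with $\xi(x_i)(\{x_{i+1}\})>0$ for all $i$. Only countably many states lie on paths from $x$, and $\Pr_x$ is the usual probability measure on these paths. For $\bar A\in\mathcal P(C)^m$, let $\varphi[\bar A]$ be $\varphi$ with each $a_i$ interpreted as $A_i$. Each modality or quantifier $\theta$ denotes a monotone operator $Q_\theta$:
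\begin{gather*}
Q_\heartsuit(\bar A)=\xi^{-1}[\sem\heartsuit_C(\bar A)],\\
Q_{\AS\varphi}(\bar A)=\{x\mid \Pr\nolimits_x(\varphi[\bar A])=1\},\qquad
Q_{\PP\varphi}(\bar A)=\{x\mid \Pr\nolimits_x(\varphi[\bar A])>0\}.
\end{gather*}
The remaining connectives have their standard meaning.
\end{definition}

\noindent The two quantifiers are dual, so the logic is closed under negation if $\Lambda$ is closed under duals. Truth is characterized by the usual evaluation game~\cite{CKP}, a parity game between Eloise and Abelard. At a position $(\theta(\psi_1,\dots,\psi_m),x)$, Eloise chooses $\bar A$ with $x\in Q_\theta(\bar A)$, and Abelard moves to some $(\psi_i,y)$ with $y\in A_i$. This characterization needs only that $Q_\theta$ is monotone.

A \emph{$T$-tree} is a rooted tree in which each inner node $x$ carries an element $t_x\in T(\mathrm{children}(x))$. Children may have probability $0$, so a \emph{branch} of the tree need not be a path. A $T$-tree without leaves, with a valuation, is a model. Every model can be unravelled into such a tree, whose nodes are the finite sequences of states that begin at a given state. Sending a sequence to its last state is a coalgebra morphism and induces isomorphisms of the path spaces, so unravelling preserves truth.

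\begin{example}\label{ex:logics}
\begin{enumerate}
\item \emph{Markov chains.} Let $T=\D$. The \emph{polynomial modalities} of~\cite{HS19,KPS} state that $P(t(A_1),\dots,t(A_m))>r$. Here $r$ is rational and $P$ has non-negative rational coefficients and is written as a sum of products. We also admit $\ge$, and the duals of both kinds. A modality is \emph{linear} if $P$ has degree~$1$. The inequality in~\eqref{eq:ex} is the dual modality $\Pr(g)^2+\Pr(\neg b)\le 1$.
\item \emph{Random walks on multigraphs.} Let $TC$ consist of the finite non-empty multisets over $C$, and let $\pi$ normalize multiplicities. The \emph{Presburger modalities} state that $\sum_i c_i\cdot\#A_i>r$, where $\#A_i$ counts with multiplicities and $c_i,r\in\mathbb N$ are in binary. We again include their duals. Graded modalities are a special case.
\item \emph{Binary trees.} Let $TC=C\times C$, with a fair coin and one modality for each of the two successors.
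\end{enumerate}
\end{example}

\begin{remark}
In~\cite{HS19}, distributions take rational values. For polynomial modalities, real values are essential. The identity $1-x_1\cdots x_k=\sum_i(1-x_i)x_1\cdots x_{i-1}$ lets us write the square of any integer polynomial $R$ as $P(\bar x,1-\bar x)-r$, where $P$ has non-negative coefficients. Hence one dual modality expresses $R(\Pr(p_1),\dots,\Pr(p_k))=0$. Every rational is of the form $(x-x')/x''$ with rational $x,x',x''\in[0,1]$ and $x''>0$. So Hilbert's tenth problem over $\mathbb Q$ reduces to satisfiability over rational distributions, even without fixpoints. That problem has recently been announced to be undecidable~\cite{OAI,BB}. We do not use this remark below.
\end{remark}

\section{Markings and Tracking Automata}\label{sec:tracking}

Fix a closed target formula $\chi$ of size $n$. Let $\ell$ be the largest size of a path formula in $\chi$, not counting its arguments, and put $N=n2^\ell$. Let $z$ be a fresh atom.

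\begin{definition}[Thick marking]
An interpretation of $z$ in a $T$-tree is \emph{thick} if for every node $x$ we have $\Pr_x(\X\G z)>0$ and $\Pr_x(\F\G z)=1$.
\end{definition}

\noindent We now replace the path quantifiers by operators that mention $z$ but no measure. Let $\varphi$ be a path formula, $a$ a set of placeholders and $\Gamma$ a set of subformulas of $\varphi$. Write $\back(a,\Gamma)$ for the set of subformulas that hold at a position if exactly the placeholders in $a$ hold there and exactly the subformulas in $\Gamma$ hold at the next position. This set is computed by the expansion laws of LTL and is monotone in $a$ and $\Gamma$. Define:
\begin{itemize}
\item $x\in Q'_{\AS\varphi}(\bar A)$ if every path from $x$ that satisfies $\F\G z$ satisfies $\varphi[\bar A]$.
\item $x\in Q'_{\PP\varphi}(\bar A)$ if there are a finite path $x=x_0,\dots,x_k$ and sets $\Gamma_0=\{\varphi\},\Gamma_1,\dots,\Gamma_k$ with two properties. First, $\Gamma_j\subseteq\back(\{a_i\mid x_j\in A_i\},\Gamma_{j+1})$ for $j<k$. Second, every path from $x_k$ that satisfies $\X\G z$ satisfies $\bigwedge\Gamma_k[\bar A]$.
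\end{itemize}
Both operators are monotone. Let $\chi'$ be $\chi$ with each path quantifier $\theta$ interpreted by $Q'_\theta$.

\begin{lemma}[Marking]\label{lem:marking}
The root of a $T$-tree without leaves satisfies $\chi$ if and only if it satisfies $\chi'$ under some thick interpretation of $z$.
\end{lemma}
\begin{proof}
If $z$ is thick, then $Q'_\theta(\bar A)\subseteq Q_\theta(\bar A)$ for both quantifiers. So $\chi'$ implies $\chi$ by monotonicity.

Conversely, fix a positional winning strategy for Eloise in the game for $\chi$. A \emph{requirement} is a position won by her whose formula starts with a path quantifier. We construct a thick $z$ such that, at every requirement, the sets she chooses are also a legal move for $Q'$. The same strategy then wins the game for $\chi'$. Below, the path formula of a requirement is always evaluated on the sets chosen there.

\emph{Blocks.} We partition the tree into blocks, from the top down. Given the root $r$ of a block, write $[y]$ for the set of paths from $r$ through $y$. We will choose a closed set $K$ of paths from $r$ with $\Pr_r(K)\ge1/2$. The block consists of the nodes $y$ with $\Pr_r(K\cap[y])>0$. Every child of a block node that is not in the block becomes the root of a new block. Let $z$ hold exactly at the nodes that are not roots of blocks.

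A path from $r$ that stays in the block lies in $K$, because $K$ is closed. Almost every path in $K$ stays in the block. So from each node the current block is never left with positive probability, and from the root of a block this probability is at least $1/2$. Hence almost every path meets only finitely many blocks, and $z$ is thick.

\emph{Choice of $K$.} Consider the countably many requirements at nodes $x$ such that $x$ and $r$ lie on a common path. A path $\omega$ from $r$ \emph{passes} $x$ if $x$ is above $r$ or lies on $\omega$. It then determines a path from $x$, by adding or removing a prefix. We say that $\omega$ \emph{fulfils} the requirement if that path satisfies the path formula.

For an $\AS$-requirement at $x$, the paths that pass $x$ without fulfilling it form a null set. By inner regularity of $\Pr_r$, there is a closed set $K_0$ of measure at least $3/4$ that avoids all these null sets.

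Enumerate the $\PP$-requirements. We define closed sets $K_0\supseteq K_1\supseteq\dots$ and put $K=\bigcap_jK_j$. Let the $j$-th requirement have node $x$ and path formula $\varphi$. If the paths in $K_{j-1}$ that fulfil it form a null set, put $K_j=K_{j-1}$. Otherwise we \emph{serve} the requirement, as follows.

For a node $y$ below $x$ and $r$, divide $[y]$ into finitely many \emph{classes} according to which subformulas of $\varphi$ hold at $y$. There are countably many classes in total. So some fulfilling path $\omega\in K_{j-1}$ has the property that each class containing it meets $K_{j-1}$ in positive measure. As $y$ moves along $\omega$, the measure of $[y]\setminus\{\omega\}$ tends to $0$. Take such a node $y_j$, strictly below $x$, and let $M$ be the class of $\omega$ at $y_j$. Take a closed set $M_j\subseteq K_{j-1}\cap M$ of positive measure and put
\[
K_j=(K_{j-1}\setminus[y_j])\cup M_j .
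\]
By choosing $y_j$ late and $M_j$ large, we make the measure of $K_{j-1}\setminus K_j$ as small as we like. We make it at most $2^{-j}$ times the minimum of $1/4$ and the measures of all earlier sets $M_i$. Then $\Pr_r(K)\ge1/2$. For each served requirement, $K\cap[y_j]$ is a subset of $M_j$ of positive measure.

\emph{Verification.} Consider an $\AS$-requirement at $x$ and a path from $x$ that satisfies $\F\G z$. It eventually stays in one block. The corresponding path from the root of that block lies in $K\subseteq K_0$ and passes $x$, so it fulfils the requirement.

Now consider a $\PP$-requirement at $x$. Almost every path from $x$ ends in one of countably many blocks. So for one of these blocks, the fulfilling paths in $K$ have positive measure, and the requirement was served there, say with $\omega$ and $y_j$. Follow the path determined by $\omega$ from $x$ to $y_j$. At each position after the first, let $\Gamma$ be the set of subformulas true there on this path. The node $y_j$ is in the block. Every path from $y_j$ that satisfies $\X\G z$ therefore belongs to $K\cap[y_j]$, hence to the class of $\omega$. This is what $Q'_{\PP\varphi}$ demands.\qed
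\end{proof}

\begin{definition}[Tracking automaton]
A \emph{tracking automaton} has a finite set $V$ of \emph{labels} and a set $V_0\subseteq V$ of initial labels. Each label $v$ has a set of atoms, a priority $\Omega(v)\in\{1,\dots,d\}$, a set of successor labels, and a set of \emph{constraints} $\heartsuit(E_1,\dots,E_m)$ with $E_i\subseteq V$.

A \emph{run} on a $T$-tree without leaves is a labelling $\lambda$ of the nodes such that the root has an initial label, and for each node $x$:
\begin{enumerate}
\item $\lambda(x)$ has the same atoms as $x$, among $z$ and the atoms of $\chi$;
\item the children of $x$ carry successor labels of $\lambda(x)$;
\item $T\lambda(t_x)\in\sem\heartsuit_V(E_1,\dots,E_m)$ for each constraint of $\lambda(x)$.
\end{enumerate}
In addition, on every branch the greatest priority that occurs infinitely often must be even. The run is \emph{thick} if $z$ is thick.
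\end{definition}

\begin{lemma}[Tracking]\label{lem:tracking}
In time $2^{\poly(N)}$ one can construct a tracking automaton that has a run on a $T$-tree if and only if the root satisfies $\chi'$ and every node satisfies $\Diamond z$. Its number $d$ of priorities and the number of constraints per label are polynomial in $N$, and $\Diamond z$ is among the constraints of each label.
\end{lemma}
\begin{proof}
We first write $\chi'$ as a system of fixpoint equations in the ordinary coalgebraic $\mu$-calculus. Let $\rho$ be an LTL formula of size $O(\ell)$ over $z$ and the placeholders, positive in the placeholders. The tableau construction~\cite{VW} gives a B\"uchi automaton of size $2^{O(\ell)}$ for $\neg\rho$ whose transitions test placeholders only negatively. The usual $\nu\mu$-system over $\Diamond$ says that some path has an accepting run. Its dual $\mathsf{All}(\rho)$ says that all paths satisfy $\rho$, and is positive in the placeholders.

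Now $Q'_{\AS\varphi}$ is defined by $\mathsf{All}(\F\G z\to\varphi)$. The operator $Q'_{\PP\varphi}$ is the component $Y_{\{\varphi\}}$ of the least solution of
\[
Y_\Gamma=\mathsf{All}\Big(\X\G z\to\bigwedge\Gamma\Big)\vee\bigvee_{\Gamma\subseteq\back(a,\Gamma')}\Big(\bigwedge a\wedge\Diamond Y_{\Gamma'}\Big).
\]
We plug in the arguments without copying them. The resulting system for $\chi'$ has $\poly(N)$ subformulas.

The rest is standard~\cite{FLV,HS24}. A \emph{letter} describes a positional strategy for Eloise at one node. It lists the atoms, a choice for each disjunction, a set $\mathrm{Out}$ of modal subformulas claimed at the node, and a set $\mathrm{In}$ of argument places of modal subformulas that the parent passes to the node. There are $2^{\poly(N)}$ letters.

A \emph{trace} through an infinite word of letters starts at $\chi'$ and follows the evaluation game. It obeys the choices in the letters, and it may move from a modal subformula to an argument whenever that place is in the set $\mathrm{In}$ of the next letter. A trace is \emph{bad} if it reaches $\bot$, a false literal or an unclaimed modal subformula, or if it is an infinite play lost by Eloise. This includes infinite plays that stay within one letter. A B\"uchi automaton with $\poly(N)$ states recognizes the words that have a bad trace. Determinizing~\cite{Pit} and complementing it gives a parity automaton with $2^{\poly(N)}$ states and $\poly(N)$ priorities.

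A label consists of a letter and the state reached after reading it. This determines initial labels, successors and priorities. Each claimed modal subformula contributes a constraint, where $E_i$ consists of the labels whose set $\mathrm{In}$ contains its $i$-th argument place. We add the constraint $\Diamond z$.

A run describes a winning strategy. Conversely, take a positional winning strategy. By naturality, the sets it chooses at a modal position may be restricted to the children of the node. Claiming exactly the modal subformulas that Eloise wins then yields a run.\qed
\end{proof}

\noindent A thick marking satisfies $\Diamond z$ everywhere. So $\chi$ is satisfiable if and only if the tracking automaton has a thick run.

\section{The Algorithm}\label{sec:alg}

The algorithm accesses $T$ and $\Lambda$ only through the following problem.

\begin{definition}[Limit one-step problem]
An instance consists of a finite set $W$ of variables, a finite set $\gamma$ of literals $\heartsuit(w_1,\dots,w_m)$ over $W$, a set $U\subseteq\mathcal P(W)$, and sets $G,B\subseteq U$. An element $t\in TU$ is \emph{admissible} if $t\in\sem\heartsuit_U(\hat w_1,\dots,\hat w_m)$ for each literal in $\gamma$, where $\hat w=\{u\in U\mid w\in u\}$. The question is whether
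\[
\text{for every $\eps>0$ there is an admissible $t$ with }t(B)<\eps\cdot t(G).
\]
The \emph{size} $s$ of the instance is $|W|$ plus the length of $\gamma$. \emph{Exponential time} means time $2^{\poly(s)}$.
\end{definition}

\noindent For $G=U$ and $B=\emptyset$ this is the one-step satisfiability problem of~\cite{HS19}.

The algorithm cuts a prospective run into pieces of finite height, called rounds. A \emph{position} $(v,b)\in V\times\{0,1\}$ describes the root of a round. It is \emph{committed} if $b=1$; this will mean that the marking is continued with probability close to $1$. Inside a round we use \emph{records} $(u,c,j)\in V\times\{0,\dots,d\}\times\{0,1\}$. Here $u$ is the current label, $c$ is the greatest priority passed before, and $j$ tells whether every step so far has entered $z$.

\begin{definition}[One-step propagation]
The \emph{successors} of a record $e=(u,c,j)$ are the records $(u',\max(c,\Omega(u)),j')$ such that $u'$ is a successor label of $u$, and $j'=1$ iff $j=1$ and $u'$ has the atom $z$. Let $R$ be a set of successors of $e$. We call $t\in TR$ \emph{admissible for $e$} if its image in $TV$ satisfies the constraints of $u$.

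For sets $H,G,B$ of records, let $\pre(H,G,B)$ be the set of records $e$ with the following property. For every $\eps>0$ there is an admissible $t$ over the successors of $e$ in $H$ such that $t(B)<\eps\cdot t(G)$.
\end{definition}

\begin{definition}[Propagation]\label{def:prop}
An \emph{offer} is a set $O\subseteq V\times\{0,1\}\times\{1,\dots,d\}$. Given $O$, put
\begin{align*}
\Stop&=\{(u,c,j)\mid(u,b,c)\in O\text{ for some }b\},&
\Goal&=\{(u,c,1)\mid(u,1,c)\in O\},\\
S&=\mu X.\,\Stop\cup\pre(X,X,\emptyset),
\end{align*}
and for $G\subseteq S$ put
\[
\Pos(G)=\mu X.\,G\cup\pre(S,X,\emptyset),\qquad
\Lim(G)=\nu Y.\,\mu X.\,G\cup\pre(S,X,S\setminus Y).
\]
The offer is \emph{available} at $(v,0)$ if $(v,0,1)\in\Pos(\Goal)$, and at $(v,1)$ if $(v,0,1)\in\Lim(\Goal)$. For sets $X_1,\dots,X_d$ of positions, let $f(X_1,\dots,X_d)$ be the set of positions at which the offer $\{(u,b,c)\mid(u,b)\in X_c\}$ is available. Put
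\[
\mathbf E=\eta_dX_d.\ \dots\ \eta_1X_1.\,f(X_1,\dots,X_d),
\]
where $\eta_c$ is $\nu$ for even $c$ and $\mu$ for odd $c$.
\end{definition}

\noindent All maps involved are monotone, and $\Pos(G),\Lim(G)\subseteq S$.

\medskip\noindent\textbf{Algorithm.} Construct the tracking automaton and compute $\mathbf E$ by fixpoint iteration. Answer `satisfiable' if and only if $(v,0)\in\mathbf E$ for some $v\in V_0$.\medskip

\begin{theorem}\label{thm:main}
If the limit one-step problem is decidable, then so is satisfiability. If it is solvable in exponential time, then satisfiability is decidable in time $2^{\poly(n2^\ell)}$. It is then in \textsc{2ExpTime}, and in \textsc{ExpTime} for bounded $\ell$.
\end{theorem}
\begin{proof}
Correctness is Theorem~\ref{thm:correct} below. The iteration evaluates $f$ at most $(2|V|+1)^d=2^{\poly(N)}$ times. Each evaluation makes polynomially many tests, in the number of records, of the form $e\in\pre(H,G,B)$.

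For such a test, take one variable for each argument place in the constraints of $e$, and one each for $G$ and $B$. Let $h$ send each successor of $e$ in $H$ to the set of variables it satisfies, and let $U$ be the image of $h$. Since $h$ has a section over $U$, the map $Th$ is onto $TU$. By naturality, the test is thus an instance of the limit one-step problem, of size $\poly(N)$.\qed
\end{proof}

\noindent Say that $\pi$ \emph{determines supports} if every $t\in TC$ with $t(A)=1$ lies in the image of $TA\to TC$. This holds in all three cases of Example~\ref{ex:logics}.

\begin{proposition}\label{prop:converse}
If $\pi$ determines supports, then the limit one-step problem reduces to satisfiability.
\end{proposition}
\begin{proof}
Replacing $G$ by $G\setminus B$ does not change the answer, so assume $G\cap B=\emptyset$. Read the variables as atoms and $U,G,B$ as propositional formulas. Consider
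\[
\Big(\nu Y.\,\bigwedge\gamma\wedge\Box U\wedge\Box Y\Big)\ \wedge\ \PP(\X\G\neg B\wedge\G\F\,G).
\]
If the instance is positive, choose admissible $t_k$ with $t_k(B)<2^{-k}t_k(G)$. Take the model on $U\times\{1,2,\dots\}$ that uses $t_k$ at level $k$ and moves to the next level on entering $G$. From level $1$, it avoids $B$ and visits $G$ infinitely often with probability at least $\prod_k(1+2^{-k})^{-1}>0$.

If the instance is negative, there is $\kappa>0$ with $t(B)\ge\kappa\,t(G)$ for all admissible $t$. In a model of the first conjunct, every reachable transition induces an admissible element of $TU$. So from each reachable state, $G$ is next entered before $B$ with probability at most $1/(1+\kappa)$. Hence the second conjunct fails.\qed
\end{proof}

\noindent We will use the following bounds of Renegar~\cite{Ren}. A first-order sentence over the reals with a fixed number of quantifier blocks is decidable in polynomial space. If it has $k$ variables and length $L$, it is also decidable in time $L^{\poly(k)}$.

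\begin{corollary}\label{cor:examples}
For all logics of Example~\ref{ex:logics}, satisfiability is in \textsc{2ExpTime}, and in \textsc{ExpTime} for bounded $\ell$.
\end{corollary}
\begin{proof}
\emph{Markov chains.} Only the $|W|+2$ numbers $t(\hat w)$, $t(G)$, $t(B)$ matter. By Carath\'eodory's theorem we may restrict to supports of size at most $|W|+3$. There are $2^{\poly(s)}$ such supports. As there are finitely many, the instance is positive iff one of them works for all $\eps$. For each support this is a $\forall\exists$-sentence with $O(s)$ variables.

\emph{Multigraphs.} The admissible multisets are the integer points of a rational polyhedron in $\mathbb R_{\ge0}^U$, defined by $O(s)$ further inequalities. Suppose there is such a point. Then each is a sum of one of finitely many base points and of vectors from a finite set of integer generators of the recession cone~\cite[Section~16.2]{Sch}.

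If a base point or generator has $\#B=0<\#G$, the instance is positive. Otherwise all of them satisfy $\#B\ge\kappa\cdot\#G$ for some $\kappa>0$, hence so do their sums, and the instance is negative. So it suffices to test for an integer point, for an integer point with $\#B=0<\#G$, and for a recession direction with $\#B=0<\#G$. The last test is a linear program of exponential size. The first two are integer programs with $O(s)$ rows, $2^{O(s)}$ columns and coefficients bounded by $2^{O(s)}$. They are solvable in time $2^{\poly(s)}$~\cite{Pap}.

\emph{Binary trees.} Enumerate $U\times U$.\qed
\end{proof}

\noindent The first two logics contain the relational $\mu$-calculus over serial frames, so for them the \textsc{ExpTime} bound is optimal.

\section{Soundness and Completeness}\label{sec:correct}

\begin{theorem}[Soundness and completeness]\label{thm:correct}
The formula $\chi$ is satisfiable if and only if $(v,0)\in\mathbf E$ for some $v\in V_0$.
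\end{theorem}
\begin{proof}
Consider the following finite parity game on positions. Eloise chooses an available offer $O$. Abelard chooses $(u,b,c)\in O$. This move has priority $c$, and play continues at $(u,b)$. This is the fixpoint game of the expression for $\mathbf E$, so $\mathbf E$ is Eloise's winning region~\cite{EJ,BKMP}. By Lemmas~\ref{lem:exist} and~\ref{lem:extract} below, she wins from some $(v,0)$ with $v\in V_0$ iff there is a thick run. By Lemmas~\ref{lem:marking} and~\ref{lem:tracking}, this holds iff $\chi$ is satisfiable.\qed
\end{proof}

\begin{definition}[Rounds]
Fix an offer $O$. A \emph{record tree} is a $T$-tree of finite height labelled with records from $S$, such that the children of each inner node $x$ carry successors of its record and the image of $t_x$ under the labelling is admissible. A \emph{round} from $v$ is a record tree with root $(v,0,1)$ and all leaves in $\Stop$. A path through a round \emph{succeeds} if it ends in $\Goal$.
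\end{definition}

\noindent By induction on the approximants of $S$, every record in $S$ is the root of a record tree with all leaves in $\Stop$. So every record tree can be \emph{completed} to one with all leaves in $\Stop$, leaving untouched the leaves that are already there. Since offers have no priority $0$, the root of a round is not a leaf.

\begin{lemma}[Reachability]\label{lem:reach}
Let $G\subseteq S$ and $e\in S$.
\begin{enumerate}
\item We have $e\in\Pos(G)$ iff some record tree with root $e$ ends in $G$ with positive probability.
\item We have $e\in\Lim(G)$ iff for every $\eps>0$ some record tree with root $e$ ends in $G$ with probability at least $1-\eps$.
\end{enumerate}
\end{lemma}
\begin{proof}
Claim 1 follows by induction on approximants in one direction and on the height of the tree in the other.

For Claim 2, put $L=\Lim(G)$, $X_0=G$ and $X_k=G\cup\pre(S,X_{k-1},S\setminus L)$. Let $m$ be least with $X_m=L$. Given $\eps\in(0,1)$, we define numbers $g_0>\dots>g_m>0$, starting with $g_0=\eps$. For each $e\in X_k\setminus X_{k-1}$ choose an admissible $t_e$ over its successors in $S$ with
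\[
t_e(S\setminus L)<\tfrac12\,g_{k-1}\,t_e(X_{k-1}).
\]
Let $g_k$ be the minimum of $\frac14g_{k-1}t_e(X_{k-1})$ over these $e$.

Put $h(e)=g_k$ for the least $k$ with $e\in X_k$, and $h(e)=-1$ outside $L$. For $e\in X_k\setminus X_{k-1}$, the expectation of $h$ under $t_e$ is at least
\[
g_{k-1}t_e(X_{k-1})-t_e(S\setminus L)\ \ge\ 2g_k\ \ge\ h(e)+g_m .
\]
Unfold the $t_e$ from a given record in $L$. Stop on reaching $G$, on leaving $L$, or at depth $\lceil1/g_m\rceil$. Let $\alpha$ be the probability of leaving $L$, and $\beta$ that of ending in $L\setminus G$. Each step increases $h$ by at least $g_m$ in expectation, so the expected final value of $h$ is at least $\beta$. It is also at most $\eps-\alpha$. Hence $\alpha+\beta\le\eps$.

Conversely, for $e\in S$ let $\mathrm{val}(e)$ be the supremum of the probabilities of ending in $G$, over all record trees with root $e$. Let $Y=\{e\mid\mathrm{val}(e)=1\}$, and choose $\delta\in(0,1]$ with $\mathrm{val}\le1-\delta$ on $S\setminus Y$. Let $X$ be the least fixpoint of $X\mapsto G\cup\pre(S,X,S\setminus Y)$. It suffices to show $Y\subseteq X$.

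There are finitely many records. So there is $\kappa>0$ such that $t(S\setminus Y)\ge\kappa\,t(X)$ whenever $t$ is admissible over $S$ for a record in $Y\setminus X$. Take a record tree with root in $Y\setminus X$, and follow each path until it first leaves $Y\setminus X$. Let $\alpha$ be the probability that it leaves to $S\setminus Y$, and $\beta$ that it leaves to $X\cap Y$. Summing over the inner nodes visited before that moment gives $\alpha\ge\kappa\beta$. Since $G\subseteq X$, the tree ends in $G$ with probability at most
\[
\beta+(1-\delta)\alpha\ \le\ 1-\frac{\delta\kappa}{1+\kappa}.
\]
This bound does not depend on the tree, which contradicts $\mathrm{val}=1$. So $Y\setminus X$ is empty.\qed
\end{proof}

\noindent Thus $O$ is available at $(v,0)$ iff some round from $v$ succeeds with positive probability. It is available at $(v,1)$ iff there are rounds from $v$ that succeed with probability arbitrarily close to $1$.

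\begin{lemma}[Existence]\label{lem:exist}
If Eloise wins from $(v,0)$ with $v\in V_0$, then there is a thick run.
\end{lemma}
\begin{proof}
Fix a positional winning strategy. It assigns an offer to each winning position. For each uncommitted winning position, fix one round for its offer with positive success probability. There are finitely many, so these probabilities have a common lower bound $\beta\in(0,1/2]$.

We build the run in stages $k=1,2,\dots$, starting from $(v,0)$. In stage $k$ we attach a round to each current leaf. At an uncommitted position we use the fixed round. At a committed position we use a round that fails with probability at most $2^{-k}$. A leaf $(u,c,j)$ of the new round receives a position $(u,b)$ with $(u,b,c)$ in the offer, where we take $b=1$ if the leaf is in $\Goal$. Nodes get the atoms of their labels.

Every branch of the resulting tree corresponds to a play that follows the strategy. The priority of each move is the greatest priority of an inner node that the branch passes in that round. So the parity condition holds, and we have a run.

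Fix any node and consider a random path from it. By the Borel--Cantelli lemma, almost surely only finitely many committed rounds fail. Each round succeeds with conditional probability at least $\beta$, so almost surely infinitely many rounds succeed. A successful round is followed by a committed one. Hence almost surely all rounds from some stage on succeed, which implies $\F\G z$.

Finally, the constraint $\Diamond z$ gives a finite path from our node, with all steps entering $z$, to a leaf of its round. From there, all later rounds succeed with probability at least $\beta\prod_k(1-2^{-k})>0$. So $\X\G z$ has positive probability.\qed
\end{proof}

\begin{lemma}[Strategy extraction]\label{lem:extract}
If there is a thick run $\lambda$ whose root has label $v$, then Eloise wins from $(v,0)$.
\end{lemma}
\begin{proof}
For a proper descendant $y$ of $x$, let $c(x,y)$ be the greatest priority on the segment from $x$ to $y$, excluding $y$. For odd $c$ define ordinals
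\[
s_c(x)=\sup\{s_c(y)+1\mid c(x,y)=c\}.
\]
The recursion is well-founded by the parity condition. If $c(x,y)\le c$ then $s_c(y)\le s_c(x)$, and the inequality is strict if $c(x,y)=c$.

The \emph{type} of $x$ consists of $\lambda(x)$ and the ordinals $s_c(x)$ for odd $c>\Omega(\lambda(x))$. For a type $\tau$ with label $u$, let $E_\tau$ be the set of paths that satisfy $\X\G z$, have no priority above $\Omega(u)$, and visit $\tau$ infinitely often. Call $\tau$ \emph{recurrent} if $\Pr_x(E_\tau)>0$ for some node $x$ of type $\tau$. In that case $\Omega(u)$ is even. We need two facts.

(a) \emph{From every node $x$, some non-empty finite path with all steps entering $z$ leads to a node of recurrent type.} Take a path from $x$ that satisfies $\X\G z$, and let $c$ be its greatest priority occurring infinitely often. Eventually no greater priority occurs. From then on each $s_{c'}$ with $c'>c$ is non-increasing, hence eventually constant. So the path has a proper suffix that starts at a node of some type $\tau$ and lies in $E_\tau$. Only countably many nodes can be the start of that suffix, and $\Pr_x(\X\G z)>0$. So one of them witnesses that its type is recurrent.

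(b) \emph{If $\tau$ is recurrent, then $\Pr_{x'}(E_\tau)$ is arbitrarily close to $1$ for suitable nodes $x'$ of type $\tau$.} By L\'evy's zero-one law, along almost every path in $E_\tau$ the conditional probability of $E_\tau$ given the first $k$ steps tends to $1$. At a visit $x'$ to $\tau$, this conditional probability equals $\Pr_{x'}(E_\tau)$.

For a node $x$, let $O(x)$ consist of all triples $(\lambda(y),b,c(x,y))$ such that $y$ is a proper descendant of $x$, and $b=0$ or $y$ has recurrent type. For a type $\tau$, let $O(\tau)$ be the union of the $O(x)$ over all $x$ of type $\tau$. For either offer, the records of all proper descendants of $x$, computed from $x$, lie in $\Stop$. So cutting off the subtree at $x$ at finite height, anywhere below $x$, gives a round.

At a position $(u,b)$, Eloise keeps a pointer to a node $x$ with label $u$, which has recurrent type if $b=1$. Initially $x$ is the root. If $b=0$ she plays $O(x)$, which is available by (a). If $b=1$ and $x$ has type $\tau$, she plays $O(\tau)$. This is available by (b): cut the subtree at $x'$ at the first return to $\tau$, or else at a sufficiently large depth.

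Abelard's answer arises from a node $x'$ and a descendant $y$, where $x'=x$ if $b=0$, and $x'$ has the same type as $x$ if $b=1$. Eloise moves her pointer to $y$.

Suppose the greatest priority $c$ that occurs infinitely often in a play is odd. Eventually all moves have priority at most $c$. In such a move from a committed position, $\Omega(u)$ is even and hence less than $c$, so $s_c(x')=s_c(x)$. Thus from some point on, the value of $s_c$ at the pointer never increases, and it decreases infinitely often. This is impossible, so Eloise wins.\qed
\end{proof}

\section{Long-Run Frequencies}\label{sec:freq}

Now let $T=\D$, with the modalities of Example~\ref{ex:logics}.1. We allow path formulas to contain \emph{frequency atoms}
\[
\liminf_{k\to\infty}\frac{|\{i<k\mid x_i\models\psi\}|}{k}\rhd r
\qquad\text{and}\qquad
\limsup_{k\to\infty}\frac{|\{i<k\mid x_i\models\psi\}|}{k}\rhd r .
\]
Here $\rhd$ is $\ge$ or $>$, the bound $r$ is rational, and $\psi$ is a closed formula that may itself contain frequency atoms. Upper bounds are obtained by negating $\psi$. Each frequency atom counts $1$ towards $\ell$.

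\begin{theorem}\label{thm:freq}
Satisfiability with frequency atoms is decidable in time $2^{\poly(n2^\ell)}$ for linear modalities, and in space $2^{\poly(n2^\ell)}$ for polynomial modalities.
\end{theorem}

\noindent The proof moves the frequency atoms into a side condition and strengthens the notion of availability at committed positions.

Let $\alpha_1,\alpha_2,\dots$ be the frequency atoms in $\chi$, with arguments $\psi_1,\psi_2,\dots$, and take fresh atoms $p_j,q_j$. Write $\alpha_j(p_j)$ for $\alpha_j$ with $p_j$ as its argument. Let $\psi^\flat$ arise from $\psi$ by replacing each outermost $\alpha_j$ by $\F\G q_j$. Put
\[
\chi^*=\chi^\flat\wedge\nu Y.\Big(\Box Y\wedge\bigwedge\nolimits_j(\neg p_j\vee\psi_j^\flat)\Big).
\]
Call a model \emph{honest} if from every state, almost surely, $\F\G q_j$ implies $\alpha_j(p_j)$ for all $j$. Call it \emph{exact} if moreover each $q_j$ is almost surely eventually constant.

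\begin{lemma}\label{lem:honest}
Every honest model of $\chi^*$ is a model of $\chi$. Every model of $\chi$ expands to an exact model of $\chi^*$.
\end{lemma}
\begin{proof}
In an honest model of $\chi^*$, induction on the nesting of frequency atoms shows that $\psi^\flat$ implies $\psi$ at all reachable states, since all operators are monotone.

Given a model of $\chi$, let $p_j$ hold where $\psi_j$ does, and let $q_j$ hold at $x$ iff $\Pr_x(\alpha_j)>1/2$. The truth of $\alpha_j$ on a path does not depend on any finite prefix. So by L\'evy's law, almost surely $q_j$ is eventually constant and equal to the truth value of $\alpha_j$. Hence each $\psi^\flat$ is equivalent to $\psi$.\qed
\end{proof}

\noindent We now use the tracking automaton for $\chi^*$. Fix an offer $O$ and a label $v$. For each label $u$ write $\bar u$ for the record $(u,\Omega(v),1)$. The record $\bar v$ has the same successors and constraints as $(v,0,1)$, so we may use it as the root of a round, provided that the root is not a leaf.

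\begin{definition}[Flows]
Suppose $\bar v\in S$. Let $C$ be the set of labels $u$ with $\bar u\in S$, $\bar v\in\Lim(\{\bar u\})$ and $\bar u\in\Lim(\{\bar v\})$. For $u\in C$, take the closure of the set of admissible distributions for $\bar u$ over its successors in $S$. Let $A(u)$ consist of the elements of this closure that are supported in $\{\bar w\mid w\in C\}$.

A \emph{flow} is a finitely supported distribution $\sigma$ on pairs $(u,t)$ with $u\in C$ and $t\in A(u)$ such that
\[
\sum\nolimits_{(u,t)}\sigma(u,t)\,t(\bar w)=\sum\nolimits_t\sigma(w,t)\qquad\text{for all }w\in C .
\]
Its \emph{frequency} of $p_j$ is the total weight of the pairs whose label has the atom $p_j$. A frequency atom $\alpha_j$ is \emph{active} if $v$ has the atom $q_j$. A flow is \emph{good} if its frequencies meet the bounds of all active $\liminf$-atoms.

We redefine $O$ to be \emph{available} at $(v,1)$ if $(v,1,\Omega(v))\in O$, there is a good flow, and the bound of each active $\limsup$-atom is met by some good flow.
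\end{definition}

\noindent Availability is still monotone in $O$. The game and the set $\mathbf E$ are otherwise unchanged.

\begin{lemma}\label{lem:longrounds}
Let $\sigma$ be a flow and $(v,1,\Omega(v))\in O$. For every sufficiently large integer $b$ and then all large $k$, there is a round from $v$ in which, with probability at least $1-k^{-2}$, the following hold. The path ends in $\bar v$, its length is $k^b(1+O(1/k))$, and its frequency of each $p_j$ is within $O(1/k)$ of that of $\sigma$.
\end{lemma}
\begin{proof}
We first bound the height of the trees in Lemma~\ref{lem:reach}.2. Let $e\in\pre(S,G,B)$. Consider the function that sends $\eta>0$ to the supremum of $t(G)$ over the admissible $t$ with $t(B)<\eta\,t(G)$. It is positive and semialgebraic, so for small $\eta$ it is bounded below by a power of $\eta$~\cite[Section~2.6]{BCR}. Hence in the proof of Lemma~\ref{lem:reach} we can keep $g_m$ above a fixed power of $\eps$. So there is a constant $a$ such that, for large $k$, we can \emph{travel} from $\bar v$ to any $\bar u$ with $u\in C$, or back, in at most $k^a$ steps and with failure probability at most $k^{-3}$.

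Next we decompose $\sigma$. For each label $u$ in its support, choose one $t$ with $\sigma(u,t)>0$. By the flow equations this defines a finite Markov chain on these labels. Take a recurrent class of it, and subtract from $\sigma$ the largest multiple of its stationary distribution that leaves $\sigma$ non-negative. This preserves the equations and removes a pair from the support. By iteration, $\sigma=\sum_i w_i\sigma_i$ is a finite convex combination with all $w_i>0$, where $\sigma_i$ is the stationary distribution of an irreducible chain that uses one element of $A(u)$ at each of its states $u$.

Let $b\ge\max(a+1,5)$. For each $i$ in turn, the round travels from $\bar v$ to a state of the $i$-th chain, simulates that chain for $\lceil w_ik^b\rceil$ steps, and travels back. The simulation uses admissible distributions within total variation distance $k^{-b-3}$ of those of the chain. If a travel fails or a simulation leaves its chain, we stop and complete the tree.

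Each simulation can be coupled with its chain up to probability $O(k^{-3})$. In a finite irreducible chain, the empirical frequencies over $m$ steps have mean square error $O(1/m)$. By Chebyshev's inequality, they deviate from $\sigma_i$ by more than $1/k$ with probability $O(k^{2-b})=O(k^{-3})$. The travels take $O(k^{b-1})$ steps in total. So the claim fails with probability $O(k^{-3})$.\qed
\end{proof}

\begin{lemma}\label{lem:freqsound}
If Eloise wins the modified game from $(v_0,0)$ with $v_0\in V_0$, then there is a thick run on an honest model.
\end{lemma}
\begin{proof}
We proceed as in Lemma~\ref{lem:exist}. For each committed winning position fix a finite list of good flows that witnesses availability. Choose one exponent $b$ for all these flows, and number the stages from a large $k_0$. In the stages $k$ with $i!\le k<(i+1)!$, use at committed positions the round from Lemma~\ref{lem:longrounds} for the $i$-th flow in the list, counted cyclically. Such a round now counts as successful only if the event in that lemma occurs.

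The failure probabilities $k^{-2}$ are summable, so we get a thick run as before. Moreover, almost surely all rounds from some stage on are successful and start at the same position $(v,1)$. Consider such a path. Its first $k$ rounds have total length $\Theta(k^{b+1})$, so the next round is negligible in comparison. Hence every accumulation point of the vector of running frequencies lies in the convex hull of the frequency vectors of the listed flows. The stages from $i!$ to $(i+1)!-1$ take a fraction $1-o(1)$ of the time up to their end. So the vector of each listed flow is an accumulation point.

Thus the path satisfies $\alpha_j(p_j)$ for all active $\alpha_j$. It visits the label $v$ infinitely often, so $\F\G q_j$ implies that $\alpha_j$ is active. The model is therefore honest.\qed
\end{proof}

\begin{lemma}\label{lem:freqcomplete}
If there is a thick run on an exact model whose root has label $v_0$, then Eloise wins the modified game from $(v_0,0)$.
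\end{lemma}
\begin{proof}
She uses the strategy from Lemma~\ref{lem:extract}. We only have to check that $O(\tau)$ is available at $(v,1)$ in the new sense, when $\tau$ is a recurrent type with label $v$. Take $x$ of type $\tau$ with $\Pr_x(E_\tau)>0$. A return to $\tau$ along a path in $E_\tau$ shows that $(v,1,\Omega(v))\in O(\tau)$. Give $x$ the record $\bar v$. Then all records below $x$ are in $S$, and all records along a path in $E_\tau$ have the form $\bar u$.

Choose a set $I$ of labels such that the following event $E$ has positive probability: the path lies in $E_\tau$, and $I$ is the set of labels it visits infinitely often. Note that $v\in I$. Let $u,w\in I$. By L\'evy's law, there are nodes with record $\bar u$ at which the conditional probability of $E$ is arbitrarily close to $1$. From such a node, $\bar w$ is reached within bounded depth with probability arbitrarily close to $1$. By Lemma~\ref{lem:reach}, $\bar u\in\Lim(\{\bar w\})$. Hence $I\subseteq C$.

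Along a random path from $x$, let $e_i$ be the $i$-th record and $t_i$ the distribution of $e_{i+1}$ at the $i$-th node. The strong law for bounded martingale differences gives, almost surely and for every $w$,
\[
\frac1k\sum_{i<k}\big([e_{i+1}=\bar w]-t_i(\bar w)\big)\longrightarrow0 .
\]
Fix a path in $E$ on which this holds and on which the conditions for exactness hold. It satisfies $\alpha_j(p_j)$ for all active $\alpha_j$, since it visits $v$ infinitely often.

Take any accumulation point of its running frequencies. By compactness, along a subsequence that realizes this point, the empirical measures of the pairs $(e_i,t_i)$ converge weakly to a probability measure $\sigma$. This measure is supported on pairs $(\bar u,t)$ with $u\in I$ and $t$ a limit of admissible distributions. By the displayed limit, it satisfies the flow equations with integrals in place of sums. Summing these over $w\in I$ shows that $\sigma$-almost every $t$ is supported in $\{\bar w\mid w\in I\}$, so that $t\in A(u)$.

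Each $A(u)$ is compact. By Carath\'eodory's theorem we can replace the conditional measure at each $u$ by a finitely supported one on $A(u)$ with the same barycentre. Thus every accumulation point is the frequency vector of a flow. All these flows are good, and for each active $\limsup$-atom one of them meets its bound.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:freq}]
By Lemmas~\ref{lem:marking}, \ref{lem:tracking}, \ref{lem:honest}, \ref{lem:freqsound} and~\ref{lem:freqcomplete}, the algorithm with the modified notion of availability is correct. The sets $S$ and $C$ are computed as before. It remains to decide whether flows with given frequency bounds exist.

For linear modalities, the admissible distributions for $\bar u$ are given by strict and non-strict linear inequalities. If there is one, then the closure is obtained by making all inequalities non-strict; otherwise $A(u)$ is empty. So $A(u)$ is a polytope, and a flow needs only one pair $(u,t)$ for each $u$. In the unknowns $\sigma(u,t)\,t(\bar w)$, the conditions form a linear program of size $2^{\poly(N)}$.

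For polynomial modalities, $|C|+1$ pairs for each $u$ suffice by Carath\'eodory's theorem. Membership in the closure is a $\forall\exists$-condition. So we obtain an $\exists\forall\exists$-sentence over the reals of length $2^{\poly(N)}$, which is decidable in space $2^{\poly(N)}$.\qed
\end{proof}

\section{Conclusion}

Almost-sure and positive path quantifiers can be added to the coalgebraic $\mu$-calculus, provided that one can compare the rates of two events in a single transition. For polynomial inequalities and for Presburger modalities, the operators of qualitative PCTL then cost nothing beyond the \textsc{ExpTime} bound of~\cite{HS19}, although the finite model property is lost. Over Markov chains, decidability extends to quantitative bounds on long-run frequencies. It cannot extend to arbitrary thresholds on path probabilities~\cite{CK25}.

We have no matching lower bound for the space bounds in Theorem~\ref{thm:freq}. We also leave open whether the arguments of frequency atoms may contain free fixpoint variables, and whether frequencies can be added over multigraphs.

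\begin{thebibliography}{99}
\bibitem{dA} L.~de Alfaro. How to specify and verify the long-run average behavior of probabilistic systems. LICS 1998.
\bibitem{dAHK} L.~de Alfaro, T.~Henzinger, O.~Kupferman. Concurrent reachability games. Theoret.\ Comput.\ Sci.\ 386, 2007.
\bibitem{BKMP} P.~Baldan, B.~K\"onig, C.~Mika-Michalski, T.~Padoan. Fixpoint games on continuous lattices. POPL 2019.
\bibitem{BGR} R.~Berthon, S.~Guha, J.-F.~Raskin. Mixing probabilistic and non-probabilistic objectives in Markov decision processes. LICS 2020.
\bibitem{BB} M.~Bhargava, A.~Burungale. A Diophantine definition of $\mathbb Z$ in $\mathbb Q$. arXiv:2611.16130, 2026.
\bibitem{BCR} J.~Bochnak, M.~Coste, M.-F.~Roy. Real Algebraic Geometry. Springer, 1998.
\bibitem{BGK} M.~Boja\'nczyk, H.~Gimbert, E.~Kelmendi. Emptiness of zero automata is decidable. ICALP 2017.
\bibitem{BBCFK} T.~Br\'azdil, V.~Bro\v zek, K.~Chatterjee, V.~Forejt, A.~Ku\v cera. Markov decision processes with multiple long-run average objectives. Log.\ Methods Comput.\ Sci.\ 10, 2014.
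\bibitem{BFKK} T.~Br\'azdil, V.~Forejt, J.~K\v ret\'insk\'y, A.~Ku\v cera. The satisfiability problem for probabilistic CTL. LICS 2008.
\bibitem{CK24} M.~Chodil, A.~Ku\v cera. The finite satisfiability problem for PCTL is undecidable. LICS 2024.
\bibitem{CK25} M.~Chodil, A.~Ku\v cera. The satisfiability and validity problems for probabilistic computational tree logic are highly undecidable. ICALP 2025.
\bibitem{CKP} C.~C\^irstea, C.~Kupke, D.~Pattinson. EXPTIME tableaux for the coalgebraic $\mu$-calculus. Log.\ Methods Comput.\ Sci.\ 7, 2011.
\bibitem{EJ} E.~A.~Emerson, C.~Jutla. Tree automata, mu-calculus and determinacy. FOCS 1991.
\bibitem{FLV} G.~Fontaine, R.~Leal, Y.~Venema. Automata for coalgebras: an approach using predicate liftings. ICALP 2010.
\bibitem{FKK} V.~Forejt, J.~Kr\v c\'al, J.~K\v ret\'insk\'y. Controller synthesis for MDPs and frequency LTL$\setminus$GU. LPAR 2015.
\bibitem{FG} P.~Fournier, H.~Gimbert. Alternating nonzero automata. CONCUR 2018.
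\bibitem{HaSh} S.~Hart, M.~Sharir. Probabilistic propositional temporal logics. Inform.\ Control 70, 1986.
\bibitem{HS19} D.~Hausmann, L.~Schr\"oder. Optimal satisfiability checking for arithmetic $\mu$-calculi. FoSSaCS 2019; we refer to the arXiv version of January 2019.
\bibitem{HS24} D.~Hausmann, L.~Schr\"oder. Coalgebraic satisfiability checking for arithmetic $\mu$-calculi. Log.\ Methods Comput.\ Sci.\ 20, 2024.
\bibitem{KPS} C.~Kupke, D.~Pattinson, L.~Schr\"oder. Reasoning with global assumptions in arithmetic modal logics. FCT 2015.
\bibitem{LS} D.~Lehmann, S.~Shelah. Reasoning with time and chance. Inform.\ Control 53, 1982.
\bibitem{Liu} W.~Liu, L.~Song, J.~Wang, L.~Zhang. A simple probabilistic extension of modal mu-calculus. IJCAI 2015.
\bibitem{OAI} OpenAI. Hilbert's tenth problem over the rational numbers. Preprint, 2026.
\bibitem{Pap} C.~Papadimitriou. On the complexity of integer programming. J.~ACM 28, 1981.
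\bibitem{Pit} N.~Piterman. From nondeterministic B\"uchi and Streett automata to deterministic parity automata. Log.\ Methods Comput.\ Sci.\ 3, 2007.
\bibitem{Ren} J.~Renegar. On the computational complexity and geometry of the first-order theory of the reals, I--III. J.~Symbolic Comput.\ 13, 1992.
\bibitem{Sch} A.~Schrijver. Theory of Linear and Integer Programming. Wiley, 1986.
\bibitem{VW} M.~Vardi, P.~Wolper. Reasoning about infinite computations. Inform.\ Comput.\ 115, 1994.
\end{thebibliography}
\end{document}
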